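\documentclass[11pt,leqno,oneside,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ooo}{\mathfrak{o}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Order-detection and representation-detection]{A short proof that order-detection and representation-detection agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clay and Lu proved that a tuple of slopes on the boundary tori of a $3$-manifold is order-detected exactly when it is representation-detected, for any combination of weak, regular and strong detection. We give a short proof of their theorem. It builds one action in the forward direction and one lexicographic ordering in the reverse direction, and it verifies every slope condition with a single comparison lemma. It also shows that the semiconjugacy can be removed from the definition of representation-detection.
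\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

According to the L-space conjecture, three conditions on an irreducible rational homology $3$-sphere should coincide: it is not an L-space, it carries a co-orientable taut foliation, and its fundamental group is left-orderable \cite{BGW13, Juh15}.

A toroidal manifold can be studied by cutting it along incompressible tori and recording the slopes that these structures single out on the boundary of each piece. This method of slope detection originates in the work of Boyer and Clay on graph manifolds \cite{BC17}, where actions on the real line link orderings to foliations. Order-detection was taken beyond that setting in \cite{BGH, BC24}, and for knot manifolds \cite{BC24} distinguishes weak, regular and strong forms of it.

Clay and Lu \cite{CL24} allow a different form of detection on each boundary torus. Their data is a triple $(J,K;[\alpha_*])$, where $[\alpha_*]$ is a tuple of slopes, $K$ indexes the slopes to be detected regularly, and $J\subset K$ those to be detected strongly. They define detection of such a triple by a left-ordering and by a representation in $\Homeo_+(\RR)$ (Definitions \ref{def:order} and \ref{def:rep} below), and establish the following.

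\begin{theorem}[{\cite[Theorem 1.1]{CL24}}]\label{thm:main}
Let $M$ be a compact, connected, orientable, irreducible $3$-manifold bounded by incompressible tori $T_1,\dots,T_n$. For all $J\subset K\subset\{1,\dots,n\}$ and every tuple $[\alpha_*]$ of slopes on these tori, order-detection and representation-detection of $(J,K;[\alpha_*])$ are equivalent.
\end{theorem}

The purpose of this note is to simplify the proof. The gluing and cabling results of \cite{CL24} are not revisited.

The only earlier proof that we know is the original one. To pass from an ordering to a representation, it forms dynamic realisations of both $\pi_1(M)$ and a quotient $\pi_1(M)/C$. It then constructs a semiconjugacy between them, treating orbit points, gaps and limit points separately \cite[Lemma 2.5]{CL24}. For the converse it builds three orderings in succession. The first comes from the given representation, the second makes a point stabiliser convex, and the third makes the normal core of that stabiliser convex \cite[Lemma 3.1]{CL24}. The slope conditions are checked by cases for each of the last two.

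Our starting point is that $\ZZ^2$ determines a slope at any point that it moves, in any ordered set on which it acts, and that non-decreasing equivariant maps preserve this slope as long as the image point is still moved (Lemma \ref{lem:compare}). So the action of $\pi_1(M)/C$ already carries all the required slopes, and no semiconjugacy has to be constructed. In the other direction it suffices to order $\pi_1(M)$ once, lexicographically along a single orbit. The slope of any conjugate of this ordering is the slope at the first point, in the corresponding list of orbit points, that the peripheral subgroup moves.

The constructions themselves are classical. Ordering a group lexicographically by means of an action goes back to Conrad \cite{Con59} (see \cite[Section 2]{BRW05}), and the third ordering of Clay and Lu is of this kind. The use of a product with $\QQ$ to obtain an action on the line appears in \cite[Chapter 2]{CR16}. Special cases of the comparison lemma are implicit in \cite{CL24} and in the arguments with convex subgroups in \cite[Section 3]{CL25}. Our contribution is to show that, with this lemma, the intermediate constructions and the case analyses can all be dropped. No result of \cite{CL24} is used. The only input from $3$-manifold topology is the left-orderability of $\pi_1(M)$, which the original proof also quotes.

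\subsection{Organisation of the paper}
Section \ref{sec:defs} collects the standard facts that we need, with proofs of the elementary ones, and states the two definitions. Section \ref{sec:equiv} contains the comparison lemma, the proof of Theorem \ref{thm:main}, and the simplified definition of representation-detection.

\section{Definitions}\label{sec:defs}

Throughout, $M$ is as in Theorem \ref{thm:main}, with $n\geq 1$. We write $G=\pi_1(M)$, a countable group, and fix peripheral subgroups $P_i=\pi_1(T_i)\cong\ZZ^2$ of $G$.

A \emph{left-ordering} $\ooo$ of $G$ is a strict total order $<_\ooo$ that is invariant under left multiplication. Its conjugate $g\cdot\ooo$ is the left-ordering in which $h$ is positive exactly when $hg>_\ooo g$. A subset is \emph{convex} if it contains everything lying between any two of its elements. An \emph{ordered $H$-set} is a totally ordered set on which a group $H$ acts by order-preserving bijections. A subgroup \emph{moves} a point if at least one of its elements does not fix that point.

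We quote one theorem.

\begin{theorem}[{Boyer--Rolfsen--Wiest \cite[Theorem 1.1(1)]{BRW05}}]\label{thm:brw}
If the fundamental group of a compact, connected, orientable, irreducible $3$-manifold has a nontrivial homomorphism to a left-orderable group, then it is left-orderable.
\end{theorem}

Since $\partial M$ is a nonempty union of tori, $\chi(M)=0$ and $b_1(M)=1+b_2(M)>0$. Hence $G$ maps onto $\ZZ$, and $G$ is left-orderable.

\subsection{Representations and slopes}

A \emph{representation} is a homomorphism $\rho:G\to\Homeo_+(\RR)$. It makes $\RR$ an ordered $G$-set. The next lemma is the usual passage from an ordering to an action, applied to a quotient of $G$.

\begin{lemma}\label{lem:realise}
Let $C$ be a normal subgroup of $G$ that is convex in a left-ordering $\ooo$. There are a representation $\rho$ with $C\subset\ker\rho$ and a point $x_0\in\RR$ such that $g\mapsto\rho(g)(x_0)$ is non-decreasing and each point $\rho(g)(x_0)$ has stabiliser $C$.
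\end{lemma}

\begin{proof}
The cosets of $C$ are disjoint convex sets, so $G/C$ is an ordered $G$-set and $G\to G/C$ is non-decreasing. Order $(G/C)\times\QQ$ lexicographically and let $G$ act on the first coordinate. This order is countable, dense and without endpoints, so by Cantor's theorem we may identify it with $\QQ$. Every increasing bijection of $\QQ$ extends uniquely to an element of $\Homeo_+(\RR)$, and this gives $\rho$. Take $x_0=(C,0)$. The remaining assertions hold because the normal subgroup $C$ is the stabiliser of every point of $G/C$.
\end{proof}

The line in the following lemma is well known for orderings of $\ZZ^2$ \cite[Proposition 1.7]{Sik04}, and is introduced for actions on $\RR$ in \cite[Lemma 2.3]{CL24}. One argument covers both situations.

\begin{lemma}\label{lem:line}
Let $P\cong\ZZ^2$, and let $x$ be a point of an ordered $P$-set that is moved by $P$. There is a unique line $\LL(x)$ through the origin of $P\otimes\RR$ such that $\gamma x>x$ for all $\gamma\in P$ strictly on one side of it, and $\gamma x<x$ for all $\gamma\in P$ strictly on the other.
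\end{lemma}

\begin{proof}
The set $S=\{\gamma\in P:\gamma x>x\}$ is nonempty, is closed under products, and omits $id$. Its convex hull in $P\otimes\RR$ misses the origin. Indeed, a vanishing convex combination of lattice points can be taken to have rational coefficients, and clearing denominators would give $id\in S$. So there is a nonzero linear functional $\lambda$ with $\lambda\geq0$ on $S$.

Fix $\delta\in S$. If $\lambda(\gamma)>0$, then $\lambda(\gamma^{-m}\delta)<0$ for large $m>0$, so $\gamma^{-m}\delta\notin S$. Thus $\gamma^m x\geq\delta x>x$, which forces $\gamma x>x$. Taking inverses, $\lambda(\gamma)<0$ implies $\gamma x<x$. Hence $\ker\lambda$ is a line of the required kind.

If there were two such lines, the positive side of one would meet the negative side of the other in a nonempty open cone. This is impossible, because such a cone contains a lattice point.
\end{proof}

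A \emph{slope} $[\alpha]$ on $T_i$ is the line spanned by a nonzero vector $\alpha\in H_1(T_i;\RR)=P_i\otimes\RR$. It is \emph{rational} if it contains a nontrivial element of $P_i$, and we then choose $\alpha$ to be a primitive element of $P_i$. Thus the elements of $P_i$ on the line form $\langle\alpha\rangle$ in the rational case and $\{id\}$ in the irrational case. From now on we fix $J\subset K\subset\{1,\dots,n\}$ and slopes $[\alpha_i]$ on $T_i$, and we put $[\alpha_*]=([\alpha_1],\dots,[\alpha_n])$.

\subsection{Order-detection}

For a left-ordering $\ooo$ of $G$, let $s_i(\ooo)$ be the line that separates the positive elements of $P_i$ from the negative ones. Under left multiplication $(G,\ooo)$ is an ordered $P_i$-set in which every point is moved. By the definition of $g\cdot\ooo$,
\begin{equation}\label{eq:conj}
s_i(g\cdot\ooo)\text{ is the line }\LL(g)\text{ at the point $g$ of the ordered $P_i$-set }(G,\ooo).
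\end{equation}

\begin{definition}[{\cite[Definition 2.2]{CL24}}]\label{def:order}
The triple $(J,K;[\alpha_*])$ is \emph{order-detected} if some left-ordering $\ooo$ of $G$ has the following properties.
\begin{enumerate}
\item[O1.] $s_i(\ooo)=[\alpha_i]$ for every $i$.
\item[O2.] $s_i(g\cdot\ooo)=[\alpha_i]$ for every $i\in K$ and $g\in G$.
\item[O3.] Some $\ooo$-convex normal subgroup $C$ of $G$ satisfies $P_i\cap C=\{id\}$ for irrational $[\alpha_i]$, and $P_i\cap C\leq\langle\alpha_i\rangle$ for rational $[\alpha_i]$, with equality if $i\in J$.
\end{enumerate}
\end{definition}

\subsection{Representation-detection}

If $P_i$ moves $x\in\RR$ under a representation $\rho$, we write $\LL_i(\rho,x)$ for the slope given by Lemma \ref{lem:line}. A \emph{semiconjugacy} from $\rho$ to a representation $\varphi$ is a non-decreasing map $\nu:\RR\to\RR$ such that bounded sets have bounded preimages and $\nu\circ\rho(g)=\varphi(g)\circ\nu$ for all $g\in G$.

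\begin{definition}[{\cite[Definition 2.6]{CL24}}]\label{def:rep}
The triple $(J,K;[\alpha_*])$ is \emph{representation-detected} if some representation $\rho$ and point $x_0\in\RR$ have the following properties.
\begin{enumerate}
\item[R1.] Every $P_i$ moves $x_0$, and $\LL_i(\rho,x_0)=[\alpha_i]$.
\item[R2.] For each $g\in G$, every $P_i$ moves $\rho(g)(x_0)$, and $\LL_i(\rho,\rho(g)(x_0))=[\alpha_i]$ if $i\in K$.
\item[R3.] There is a semiconjugacy $\nu$ from $\rho$ to a representation $\varphi$ under which every $P_i$ moves $\nu(x_0)$, with $\LL_i(\varphi,\nu(x_0))=[\alpha_i]$. Moreover $\varphi(\alpha_i)=id$ if $i\in J$ and $[\alpha_i]$ is rational.
\end{enumerate}
\end{definition}

In \cite{CL24}, the requirement that every $P_i$ move $x$ under $\rho$ is written $(\rho,x)\in\mathcal{R}^*(\pi_1(M))$.

\section{Equivalence of the two kinds of detection, and a simpler definition}\label{sec:equiv}

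All the slopes in the proof are identified by the following lemma.

\begin{lemma}\label{lem:compare}
Let $P\cong\ZZ^2$, let $X$ and $Y$ be ordered $P$-sets, and let $x\in X$ and $y\in Y$. Suppose that $P$ moves $y$ and that
\begin{equation}\label{eq:compare}
\gamma y>y\ \Longrightarrow\ \gamma x>x\qquad\text{for all }\gamma\in P.
\end{equation}
Then $P$ moves $x$, and $\LL(x)=\LL(y)$. Condition \eqref{eq:compare} holds whenever $y=f(x)$ for a non-decreasing $P$-equivariant map $f:X\to Y$.
\end{lemma}

\begin{proof}
The elements on one side of $\LL(y)$ raise $y$, so they raise $x$. The elements on the other side are their inverses, so they lower $x$. This property characterises $\LL(x)$. For the last assertion, $\gamma x\leq x$ gives $\gamma y=f(\gamma x)\leq f(x)=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\ooo$ and $C$ satisfy O1--O3, and take $\rho$ and $x_0$ from Lemma \ref{lem:realise}. By O3 no $P_i$ is contained in $C$, so every $P_i$ moves every point $\rho(g)(x_0)$. The map $g\mapsto\rho(g)(x_0)$ is non-decreasing and equivariant, so Lemma \ref{lem:compare} and \eqref{eq:conj} give
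\[
\LL_i(\rho,\rho(g)(x_0))=s_i(g\cdot\ooo)\qquad\text{for all $i$ and $g$.}
\]
Thus O1 and O2 become R1 and R2. If $i\in J$ and $[\alpha_i]$ is rational, then $\alpha_i\in C\subset\ker\rho$. So R3 holds with $\varphi=\rho$ and $\nu$ the identity.

Conversely, suppose that $\rho$, $x_0$, $\varphi$ and $\nu$ satisfy R1--R3. Abbreviate $\varphi(g)(y)$ to $gy$. Let $Y$ be the $\varphi$-orbit of $y_0=\nu(x_0)$, and list its points as $y_0,y_1,y_2,\dots$. Compare elements $g\in G$ by comparing the sequences
\[
(gy_0,\ gy_1,\ gy_2,\ \dots)
\]
at the first place where they differ, and break ties with any fixed left-ordering of $G$ (one exists by Theorem \ref{thm:brw}). Since $G$ acts by increasing maps, the result is a left-ordering $\ooo$.

Let $C$ be the kernel of the action on $Y$. It is normal, and it is $\ooo$-convex because it consists of the elements tied with $id$. By R3, every element of $P_i$ off the line $[\alpha_i]$ moves $y_0$ and so lies outside $C$, while $\alpha_i\in C$ if $i\in J$ and $[\alpha_i]$ is rational. This proves O3.

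Now fix $i$ and $g\in G$. The points $gy_0,gy_1,\dots$ exhaust $Y$, and $P_i$ moves $y_0\in Y$. Hence there is a least $k$ such that $P_i$ moves $y=gy_k$. For $\gamma\in P_i$, the sequences of $\gamma g$ and $g$ agree before place $k$, so $\gamma y>y$ implies $\gamma g>_\ooo g$. By Lemma \ref{lem:compare} and \eqref{eq:conj},
\[
s_i(g\cdot\ooo)=\LL_i(\varphi,y).
\]
If $g=id$, then $k=0$ and the right-hand side is $[\alpha_i]$ by R3. This proves O1. If $i\in K$ and $g$ is arbitrary, note that $y=\nu(x)$ for the point $x=\rho(gh)(x_0)$, where $h\in G$ is chosen with $y_k=hy_0$. Lemma \ref{lem:compare} applied to $\nu$, followed by R2, gives $\LL_i(\varphi,y)=\LL_i(\rho,x)=[\alpha_i]$. This proves O2.
\end{proof}

The proof shows that the second representation in Definition \ref{def:rep} is never needed.

\begin{corollary}\label{cor:simple}
The triple $(J,K;[\alpha_*])$ is representation-detected if and only if some pair $(\rho,x_0)$ satisfies \textup{R1} and \textup{R2} and has $\rho(\alpha_i)=id$ for every $i\in J$ with $[\alpha_i]$ rational.
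\end{corollary}

\begin{proof}
Such a pair satisfies R3 with $\nu$ the identity. Conversely, a representation-detected triple is order-detected, and the first half of the proof above then produces such a pair.
\end{proof}

\begin{remark}
The argument uses nothing about $G$ except that it is countable and left-orderable. The equivalence therefore holds for any such group with any nonempty family of subgroups isomorphic to $\ZZ^2$.
\end{remark}

\begin{remark}
Condition O2 fixes a line, but not which side of it is positive. For example, let $M$ be the product of a once-punctured torus and a circle, so that $G=\langle a,b\rangle\times\langle z\rangle$ and $P_1=\langle c,z\rangle$ with $c=aba^{-1}b^{-1}$. Map $G$ onto the left-orderable group $\langle a,b\mid aba^{-1}=b^{-1}\rangle$, killing $z$, and let $\ooo$ be a left-ordering in which the kernel is convex. The kernel meets $P_1$ in $\langle z\rangle$, so every conjugate of $\ooo$ has slope $[z]$. However, $c$ and $a^{-1}ca$ map to $b^{-2}$ and $b^2$, so $c$ has opposite signs in $\ooo$ and $a\cdot\ooo$. The verifications of O2 in the arXiv version of \cite{CL24} are phrased as an agreement of these signs. The proof above needs no such agreement, since it compares only lines at different points of an orbit.
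\end{remark}

\end{document}
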